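\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
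\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Specification and a characterization of essential factors]{Specification and a characterization of essential factors for surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a homeomorphism of an arbitrary closed surface. We prove that $f$ is pseudo-Anosov relative to a finite set if and only if it has a cell-like factor which is continuum-wise expansive and has no wandering points. This factor is unique on every surface other than the sphere, and on orientable surfaces of positive genus it is the essential factor of Garc\'ia-Sassi and Tal. It always satisfies Bowen's periodic specification property, so it can be taken area-preserving and Bernoulli with no smoothness assumption on $f$. The main step is to show that every nonwandering continuum-wise expansive surface homeomorphism has periodic specification and is pseudo-Anosov relative to a periodic orbit of each sufficiently large period.
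\end{abstract}

\maketitle

\section{Introduction}

\subsection{Expansive models for surface dynamics}

Hiraide \cite{Hi} and Lewowicz \cite{Le} proved that an expansive homeomorphism of a closed surface is conjugate to an Anosov or pseudo-Anosov map. Kato's \emph{continuum-wise expansiveness} \cite{Ka1} asks only that every nontrivial continuum reach a definite size under some iterate. This condition is much more flexible. It occurs on the sphere, it allows wandering points \cite{APV}, and even without wandering points it allows infinitely many fixed points \cite{AAV}.

Garc\'ia-Sassi and Tal \cite{GT26}, extending their work on the torus \cite{GT24}, showed that such maps serve as models for a large class of surface homeomorphisms. Suppose that $f$ acts on an orientable surface of positive genus and is pseudo-Anosov relative to a finite set. They collapse the maximal continua whose lifted iterates have bounded diameter, and obtain a homeomorphism of the same surface, the \emph{essential factor} of $f$. Among other properties, they prove that it is continuum-wise expansive and mixing, has dense periodic points, and is conjugate to an area-preserving map. When $f$ is $C^\infty$, Crovisier, Garc\'ia-Sassi, Lima and Tal \cite{CGLT} show that the factor has a unique measure of maximal entropy, which is Bernoulli and fully supported.

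We strengthen the main theorem of \cite{GT26} in three directions. First, the factor has the periodic specification property. Second, it is determined by two of its properties, namely continuum-wise expansiveness and the absence of wandering points. Third, on every closed surface the relative pseudo-Anosov hypothesis is both necessary and sufficient for a factor with these two properties to exist.

\subsection{Main results}

Throughout, $S$ is a closed connected surface, orientable or not, with a Riemannian distance $d$. A homeomorphism $g$ is \emph{cw-expansive} if there is $c>0$ such that every continuum $K$ with $\diam g^nK\le c$ for all $n\in\Z$ is a point. It is \emph{nonwandering} if every nonempty open set meets one of its positive iterates.

A homeomorphism $f$ is \emph{pseudo-Anosov relative to} a finite invariant set $X$ if $\chi(S\setminus X)<0$ and $f$ is isotopic, relative to $X$, to a pseudo-Anosov map whose one-prong singularities lie in $X$. As in \cite{GT26}, we call $f$ \emph{PARF} if this holds for some $X$, possibly empty. When $\chi(S)\le0$, a continuum is \emph{dynamically bounded} if it is the projection of a continuum $\wt K$ of the universal cover with $\sup_{n\in\Z}\diam\wt f^n\wt K<\infty$, where $\wt f$ lifts $f$.

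A nonempty compact set is \emph{cellular} if it has a basis of neighbourhoods which are open disks. A continuous surjection $q:S\to S$ is \emph{cell-like} if its fibres are cellular. A homeomorphism $g$ is a \emph{cell-like factor} of $f$ if $qf=gq$ for such a map $q$.

\begin{definition}[Periodic specification, \cite{Bo}]\label{def:spec}
A homeomorphism $g$ has the \emph{periodic specification property} if for every $\eps>0$ there is $N$ such that the following holds. Given points $x_1,\dots,x_s$ and integers
\[
a_1\le b_1<a_2\le b_2<\dots<a_s\le b_s<a_{s+1},\qquad a_{i+1}-b_i\ge N,
\]
there is a fixed point $x$ of $g^{a_{s+1}-a_1}$ with $d(g^jx,g^jx_i)\le\eps$ for $1\le i\le s$ and $a_i\le j\le b_i$.
\end{definition}

\begin{mainthm}[\textbf{The essential factor -- characterization and specification}]\label{thmA}
For a homeomorphism $f$ of a closed connected surface $S$, the following are equivalent:
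\begin{enumerate}
\item $f$ is PARF;
\item $f$ has a nonwandering cw-expansive cell-like factor;
\item for every sufficiently large $n$, the map $f$ is pseudo-Anosov relative to a single periodic orbit of least period $n$.
\end{enumerate}
Every factor as in \emph{(2)} has the periodic specification property. If $S$ is not the sphere, all cell-like semiconjugacies from $f$ onto such factors have the same fibres. If $\chi(S)\le0$, these fibres are the maximal dynamically bounded continua of $f$.
\end{mainthm}

Uniqueness fails on the sphere (Remark~\ref{rem:sphere}). On orientable surfaces of positive genus, the last assertion identifies the factor with the one of \cite[Theorems A and B]{GT26}, so it also has all the properties proved there.

Theorem~\ref{thmA} rests on the next result, which makes no assumption on the isotopy class.

\begin{mainthm}[\textbf{Nonwandering cw-expansive homeomorphisms}]\label{thmB}
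Let $g$ be a nonwandering cw-expansive homeomorphism of a closed connected surface $S$. Then:
\begin{enumerate}
\item $g$ is topologically mixing, and for every nontrivial continuum $K$ one has $g^nK\to S$ in the Hausdorff metric as $n\to+\infty$ or as $n\to-\infty$;
\item $g$ has the periodic specification property;
\item for every sufficiently large $n$, the map $g$ is pseudo-Anosov relative to a periodic orbit of least period $n$;
\item if $\chi(S)\le0$, no nontrivial continuum is dynamically bounded for $g$.
\end{enumerate}
\end{mainthm}

In particular, on an orientable surface of positive genus, the essential factors are exactly the nonwandering cw-expansive homeomorphisms. Specification also improves the conservative model.

\begin{maincor}[Bernoulli conservative models]\label{corC}
Let $g$ be as in Theorem~\ref{thmB}, for instance the essential factor of a PARF homeomorphism. Then $h_{\rm top}(g)>0$. For every aperiodic ergodic automorphism $T$ of a standard probability space with $h(T)<h_{\rm top}(g)$, the map $g$ is conjugate to an area-preserving homeomorphism which, with normalized area, is isomorphic to $T$. In particular the conservative model can be chosen Bernoulli.
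\end{maincor}

\subsection{Outline of the proof}

A high iterate of an expanding arc contains many disjoint, almost unstable subarcs which cross one small annulus. Two of them bound a thin rectangle, and a stable continuum starting inside it has to leave through one of these two sides. So the iterated arc meets the stable continua of all points in an open set. This fact, proved in Section~\ref{sec:thin}, replaces both a local product structure and the generalized foliations used in \cite{GT26}.

In Section~\ref{sec:spec} we deduce mixing, and then a uniform intersection theorem for continua which are only assumed to expand. Applied to stable continua, it lets an arc follow prescribed orbit segments. Applied to the vertical arcs of a thin rectangle, it closes up the orbit.

Section~\ref{sec:pA} shows that, in the complement of a sufficiently dense finite invariant set, every periodic homotopy class contains a small loop. Otherwise, taut representatives would give a circle homeomorphism along which arcs split exponentially often. Specification then provides periodic orbits which admit no reducing curve.

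Section~\ref{sec:factor} proves Theorem~\ref{thmA}. The only result of \cite{GT26} that we use is its closed pseudo-Anosov case (Theorem~\ref{thm:GT} below), and only to obtain (2) from (1).

\subsection{Related results and constructions}

Theorem~\ref{thmB}(2) is a two-dimensional counterpart of Blokh's theorem that mixing interval maps have specification \cite{Bl}, and Theorem~\ref{thmB}(3) is a continuum-wise counterpart of \cite{Hi,Le}. Earlier results in these directions assume more. Artigue, Pacifico and Vieitez \cite{APV} prove that nonwandering $2$-expansive surface homeomorphisms are expansive. Carvalho, Oprocha and Rego \cite{COR} obtain periodic specification from a continuum-wise local product structure with jointly continuous holonomies; see \cite{ACOS} for the classification of surface maps with a local product structure. For maps isotopic to the identity, relative pseudo-Anosov representatives were obtained from rotational hypotheses in \cite{LM,GM}.

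Several ingredients below come from earlier work. Lemmas~\ref{lem:kato} and~\ref{lem:exist} are due to Kato \cite{Ka1,Ka2}; see also \cite{RH}. The use of many disjoint continua crossing an annulus, together with a form of Lemma~\ref{lem:transverse}, appears in the construction of heteroclinic pseudo-rectangles in \cite{GT24,GT26}. For a pair of stable and unstable continua in a closed pseudo-Anosov class, a nonuniform version of Proposition~\ref{prop:intersect} is proved in \cite[Section 5]{GT26}. The fixed-point argument in Proposition~\ref{prop:spec} is that of Papini and Zanolin \cite{PZ}. The passage through a branched covering in Proposition~\ref{prop:existence} follows \cite[Section 6]{GT26}, where the covering is credited to Militon.

\section{Preliminaries and notation}

\subsection{Continua and rectangles}

A \emph{continuum} is a nonempty compact connected set, and it is \emph{nontrivial} if it is not a point. The continua of $S$ form a compact space for the Hausdorff metric. If $x$ belongs to a continuum $K$, there is a continuous increasing path of subcontinua from $\{x\}$ to $K$; see \cite{Na}. Hence $K$ has subcontinua through $x$ of every diameter up to $\diam K$. A set is \emph{$\zeta$-dense} if every point of $S$ is at distance at most $\zeta$ from it.

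A \emph{rectangle} is a closed disk $R\subset S$ with a homeomorphism $(u,v):R\to[0,1]^2$. Its \emph{vertical sides} are $\{u=0\}$ and $\{u=1\}$, and its \emph{horizontal sides} are $\{v=0\}$ and $\{v=1\}$. A continuum in $R$ is \emph{horizontal} if it meets both vertical sides, and \emph{vertical} if it meets both horizontal sides. We use the following classical fact of plane topology (see for instance \cite{PZ}).

\begin{lemma}\label{lem:crossing}
A compact subset of a rectangle which meets every horizontal arc contains a vertical continuum. The same holds with the two directions exchanged.
\end{lemma}

A homeomorphism is nonwandering if and only if its forward recurrent points are dense. This property and cw-expansiveness pass to all nonzero powers and do not depend on the metric.

\subsection{Continuum-wise expansive homeomorphisms}

Until the end of Section~\ref{sec:pA}, $g$ is a nonwandering cw-expansive homeomorphism of $S$. We take its constant $c$ smaller than the injectivity radius. A continuum $K$ is \emph{$\eps$-stable} if $\diam g^jK\le\eps$ for all $j\ge0$, and \emph{$\eps$-unstable} if this holds for all $j\le0$. Each statement below has a symmetric version for $g^{-1}$.

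\begin{lemma}\label{lem:kato}
\begin{enumerate}
\item For every $\sigma>0$ there is an integer $m(\sigma)\ge1$ such that every continuum $K$ with $\diam g^jK\le c$ for $|j|\le m(\sigma)$ satisfies $\diam K<\sigma$.
\item For every $\eps\in(0,c]$ there is $\delta(\eps)\in(0,\eps)$ such that, if $n\ge0$ and the continua $K$ and $g^nK$ both have diameter at most $\delta(\eps)$, then $\diam g^jK<\eps$ for $0\le j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, a Hausdorff limit of counterexamples would contradict cw-expansiveness. For (2), let $m=m(\eps)$. Choose $\delta(\eps)$ so that $\diam E\le\delta(\eps)$ implies $\diam g^jE<\eps$ for $|j|\le m$. If the conclusion fails for $K$, some subcontinuum $K'$ satisfies $\max_{0\le j\le n}\diam g^jK'=\eps$. This maximum is attained at a time $j$ with $m<j<n-m$. Then $g^jK'$ contradicts (1).
\end{proof}

By (1), the forward iterates of $c$-stable continua shrink uniformly: $\diam g^nK<\sigma$ for $n\ge m(\sigma)$.

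\begin{lemma}\label{lem:exist}
Let $\eps\in(0,c]$. Every point of $S$ belongs to an $\eps$-stable continuum and to an $\eps$-unstable continuum of diameter $\delta(\eps)$.
\end{lemma}

\begin{proof}
No closed disk $D$ is $c$-unstable. Otherwise its backward iterates shrink, and a backward recurrent point of $\Int D$ gives $n\ge1$ with $g^{-n}D\subset\Int D$. The nonempty open set $\Int D\setminus g^{-n}D$ would then be wandering for $g^{-n}$.

Put $\delta=\delta(\eps)$ and cover $S$ by finitely many closed disks of diameter at most $\delta$. By the previous paragraph and Lemma~\ref{lem:kato}(2), for large $n$ each of these disks satisfies $\diam g^{-n}D>\delta$. Given $x$, choose $D$ containing $g^nx$, and a continuum $K_n\subset g^{-n}D$ of diameter $\delta$ through $x$. Lemma~\ref{lem:kato}(2) gives $\diam g^jK_n<\eps$ for $0\le j\le n$. Any Hausdorff limit of the $K_n$ is the required stable continuum. The unstable case is symmetric.
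\end{proof}

We fix
\[
\eps_0=c/2,\qquad \delta_0=\delta(\eps_0).
\]

\begin{definition}[Almost stable and expanding continua]
For $0\le n\le\infty$, let $\cS_n$ be the family of continua $K$ with $\diam g^jK\le\eps_0$ for all integers $0\le j\le n$. Define $\cU_n$ in the same way with $g^{-1}$. For finite $k$, consider the families of continua
\[
\cA_k=\{A:\diam A<\delta_0,\ A\notin\cS_k\},\qquad
\cB_k=\{B:\diam B<\delta_0,\ B\notin\cU_k\}.
\]
\end{definition}

The families $\cS_n,\cU_n$ are compact, decrease with $n$, and are closed under taking subcontinua. The families $\cA_k,\cB_k$ increase with $k$. Every nontrivial continuum of diameter less than $\delta_0$ belongs to $\cA_k\cup\cB_k$ for some $k$.

\begin{lemma}\label{lem:growth}
\begin{enumerate}
\item If $A\in\cA_k$ and $n\ge k$, then $\diam g^nA>\delta_0$, and every subcontinuum of $g^nA$ of diameter at most $\delta_0$ belongs to $\cU_n$.
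\item If $K\in\cU_{m(\sigma)}$ and $\sigma\le\diam K<\delta_0$, then $K\in\cA_{m(\sigma)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:kato}(2) with $\eps=\eps_0$ to $A$ and to its subcontinua. For (2), Lemma~\ref{lem:kato}(1) shows that $K\notin\cS_{m(\sigma)}$.
\end{proof}

\begin{lemma}\label{lem:transverse}
For every $r>0$ there are an integer $l$ and $\eta\in(0,r)$ with the following property. If $K,K'\in\cU_l$, then no $L\in\cS_l$ with $\diam L\ge r$ lies in the $\eta$-neighbourhood of $K\cup K'$.
\end{lemma}

\begin{proof}
Otherwise, passing to limits gives $K,K'\in\cU_\infty$ and a nontrivial $L\in\cS_\infty$ with $L\subset K\cup K'$. If $K$ and $K'$ are disjoint, then $L$ lies in one of them. If they meet, then $K\cup K'$ is $2\eps_0$-unstable. In both cases all iterates of $L$ have diameter at most $c$, a contradiction.
\end{proof}

\section{Thin rectangles}\label{sec:thin}

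\begin{definition}[Trap]
A nonempty open set $V$ is an \emph{$n$-trap} for a continuum $A$ if every $L\in\cS_n$ of diameter $\delta_0$ which meets $V$ also meets $g^nA$.
\end{definition}

\begin{proposition}\label{prop:thin}
For every $k$ there are an integer $n_0$ and $\rho>0$ such that, for every arc $A\in\cA_k$, there is a rectangle $R$ with the following properties:
\begin{enumerate}
\item every vertical continuum of $R$ belongs to $\cB_{n_0}$;
\item every horizontal continuum of $R$ belongs to $\cA_{n_0}$;
\item $R$ contains an open ball of radius $\rho$ which is an $n_0$-trap for $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Constants.} Let $r=\delta_0/20$, and take $l,\eta$ from Lemma~\ref{lem:transverse}. Choose a finite set $Z$ such that the open balls $B(z,r)$, $z\in Z$, cover $S$. Choose $\nu\ge2$ such that $S$ does not contain $\nu$ disjoint open balls of radius $\eta$. Put
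\[
M=\nu\cdot\#Z,\qquad \sigma=\frac{\delta_0}{4M},\qquad t=\max\{k,l,m(\sigma)\},\qquad n_0=2t.
\]
Finally, take $\rho\in(0,r)$ such that $d(x,y)<2\rho$ implies $d(g^{-t}x,g^{-t}y)<\sigma$.

\emph{Separated arcs.} Let $A\in\cA_k$ be an arc. The connected set $g^tA$ has diameter greater than $\delta_0$, so it contains points $x_1,\dots,x_M$ at mutual distances at least $4\sigma$. By Lemma~\ref{lem:growth}(1) there are arcs $K_i\subset g^{2t}A$ of diameter $\delta_0$, with $g^tx_i\in K_i$ and $K_i\in\cU_{2t}$. Lemma~\ref{lem:kato}(1) gives
\[
\diam g^{-t}J<\sigma\qquad\text{for every }J\in\cU_{2t}.
\]
Hence the sets $g^{-t}K_i$ are at mutual distances greater than $2\sigma$. It follows that, for $i\ne j$,
\begin{equation}\label{eq:separated}
d(K_i,K_j)\ge2\rho,\quad\text{and no member of $\cU_{n_0}$ meets both $K_i$ and $K_j$.}
\end{equation}

\emph{The rectangle.} Some ball $B(z,r)$, $z\in Z$, meets $\nu$ of the arcs $K_i$. Write $|y|=d(z,y)$. Each of these $\nu$ arcs has diameter $20r$. So it contains a subarc which joins the two boundary circles of the annulus $\{r\le|y|\le9r\}$ through its interior. These disjoint subarcs cut the annulus into $\nu$ rectangles, whose vertical sides lie on the boundary circles. By the choice of $\nu$, one of them, say $R$, has no open ball of radius $\eta$ in its interior.

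Let $K,K'\in\cU_{n_0}$ be the horizontal sides of $R$. They lie in two different arcs $K_i$. Since $\diam R\le18r<\delta_0$, item (1) follows from \eqref{eq:separated}.

If $y\in R$ and $2r\le|y|\le8r$, the ball $B(y,\eta)$ meets $\partial R$ but not the vertical sides. Thus $d(y,K\cup K')<\eta$. By Lemma~\ref{lem:transverse},
\begin{equation}\label{eq:thin}
\text{no member of $\cS_{n_0}$ of diameter $r$ lies in }R\cap\{2r\le|y|\le8r\}.
\end{equation}
A horizontal continuum of $R$ has a subcontinuum of diameter $r$ which meets the circle $\{|y|=5r\}$. By \eqref{eq:thin} it is not in $\cS_{n_0}$, which proves (2).

\emph{The trap.} By Lemma~\ref{lem:crossing}, the set $R\cap\{|y|=5r\}$ contains a continuum joining $K$ to $K'$. Take a point $y_0$ on it which is equidistant from $K$ and $K'$. By \eqref{eq:separated}, the ball $V=B(y_0,\rho)$ misses $\partial R$, so $V\subset R$.

Let $L\in\cS_{n_0}$ have diameter $\delta_0$ and meet $V$. Choose a subcontinuum $L'\subset L$ of diameter $r$ which meets $V$. It lies in $\{3r\le|y|\le7r\}$, so by \eqref{eq:thin} it is not contained in $R$. Hence it meets $\partial R$, necessarily at a point of $K\cup K'\subset g^{n_0}A$. This proves (3).
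\end{proof}

\begin{corollary}\label{cor:traps}
For every $k$ there are an integer $n_0$ and finitely many nonempty open sets $V_i$ such that, for every $A\in\cA_k$, some $V_i$ is an $n_0$-trap for $A$.
\end{corollary}

\begin{proof}
Take the open balls of radius $\rho/2$ centred at the points of a finite $\rho/2$-dense set. Every ball of radius $\rho$ contains one of them, which settles the case of arcs.

For a general $A\in\cA_k$, choose $x,y\in A$ with $d(g^jx,g^jy)>\eps_0$ for some $0\le j\le k$. Join them by an arc $A_s$ inside the open $1/s$-neighbourhood of $A$. Then $A_s\in\cA_k$ for large $s$, and one $V_i$ is an $n_0$-trap for infinitely many $A_s$. A compact set which meets infinitely many $g^{n_0}A_s$ meets $g^{n_0}A$. So $V_i$ is an $n_0$-trap for $A$.
\end{proof}

\section{Mixing and periodic specification}\label{sec:spec}

\subsection{Topological mixing}

For nonempty open sets $U,V$, put $N(U,V)=\{n\ge0:g^nU\cap V\ne\varnothing\}$. We write $U'\Subset U$ when $U'$ is a nonempty open set with closure in $U$.

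\begin{lemma}\label{lem:transitive}
For every $p\ge1$, the set $N(U,V)$ contains infinitely many integers of each residue class modulo $p$.
\end{lemma}

\begin{proof}
We first show that a closed invariant set $\Lambda$ which contains a nontrivial continuum has nonempty interior. Replacing $g$ by $g^{-1}$ if necessary, we may assume that $\Lambda$ contains some $A\in\cA_k$. Let $W$ be a trap for $A$. By Lemma~\ref{lem:exist}, each $y\in W$ lies on a member of $\cS_\infty$ which meets $\Lambda$, so $d(g^ny,\Lambda)\to0$ as $n\to+\infty$. The forward recurrent points of $W$ therefore lie in $\Lambda$, and hence $W\subset\Lambda$.

The boundary of a nonempty invariant open set is closed, invariant and nowhere dense. It is thus totally disconnected, and cannot separate $S$. So every nonempty invariant open set is dense. The same holds for $g^p$.

Given $a\in\Z$, it follows that $g^{a+pj}U\cap V\ne\varnothing$ for some $j\in\Z$. This open set meets its own image under $g^{pi}$ for arbitrarily large $i$, and then $a+p(i+j)\in N(U,V)$.
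\end{proof}

\begin{proposition}\label{prop:mixing}
The homeomorphism $g$ is topologically mixing.
\end{proposition}

\begin{proof}
Apply Corollary~\ref{cor:traps} with $k=m(\delta_0/2)$. Let $F_i$ be the union of all $K\in\cU_\infty$ for which $V_i$ is an $n_0$-trap. These continua form a compact family, so $F_i$ is closed. Every point lies on a member of $\cU_\infty$ of diameter $\delta_0/2$, which belongs to $\cA_k$ by Lemma~\ref{lem:growth}(2). Hence the finitely many sets $F_i$ cover $S$. Fix $i$ such that $F_i$ contains a nonempty open set $O$.

For a nonempty open set $U$, let $P(U)$ be the set of integers $p\ge m(\eps_0)$ with the following property: every $x\in O$ lies on some $K\in\cU_\infty$ with $g^pK\cap U\ne\varnothing$.

Take $U'\Subset U$ and a large $n\in N(V_i,U')$. Choose $y\in V_i$ with $g^ny\in U'$, and $L\in\cS_\infty$ of diameter $\delta_0$ through $y$. Then $g^nL\subset U$, and $L$ meets $g^{n_0}K$ for every $K$ in the definition of $F_i$. So $n+n_0\in P(U)$. By Lemma~\ref{lem:transitive}, the set $P(U)$ is nonempty and has greatest common divisor one.

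We claim that if $p_1,\dots,p_{s-1}\in P(O)$ and $p_s\in P(U)$, then every $x\in O$ lies on a $c$-unstable continuum $K$ with $g^{p_1+\dots+p_s}K\cap U\ne\varnothing$. For $s=1$ this follows from the definition. For $s>1$, take $K_1\in\cU_\infty$ through $x$ and a point $x'\in g^{p_1}K_1\cap O$. Let $K'$ be given by induction for $x'$ and $p_2,\dots,p_s$. Since $p_1\ge m(\eps_0)$, the continuum $g^{-p_1}K'$ is $\eps_0$-unstable. It meets $K_1$, so $K=K_1\cup g^{-p_1}K'$ proves the claim.

The semigroup generated by $P(O)$ contains all large integers. Thus there is $N$ such that, for all $n\ge N$, every $x\in O$ lies on a $c$-unstable continuum whose $n$-th image meets $U$.

Now let $W$ be a nonempty open set. Take $W'\Subset W$, a large $a\in N(W',O)$, and $x\in g^aW'\cap O$. By uniform shrinking, every $c$-unstable continuum through $x$ lies in $g^aW$. Therefore $g^{a+n}W\cap U\ne\varnothing$ for all $n\ge N$.
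\end{proof}

\subsection{Uniform intersections of continua}

\begin{proposition}\label{prop:intersect}
For every $k$ there is $N_k$ such that
\[
g^nA\cap B\ne\varnothing\qquad\text{for all }A\in\cA_k,\ B\in\cB_k,\ n\ge N_k.
\]
\end{proposition}

\begin{proof}
Let $n_0$ and $V_i$ be given by Corollary~\ref{cor:traps}. Let $n_0'$ and $V_j'$ be given by the same corollary for $g^{-1}$, and choose $V_j''\Subset V_j'$. By mixing and uniform shrinking, there is $n_1\ge\max\{k,n_0'\}$ such that for all $n\ge n_1$ and all $i,j$:
\begin{itemize}
\item $g^nV_i$ meets $V_j''$;
\item if $L\in\cS_\infty$ and $g^nL$ meets $V_j''$, then $g^nL\subset V_j'$.
\end{itemize}

Given $A$ and $B$, let $V_i$ be an $n_0$-trap for $A$, and let $V_j'$ be an $n_0'$-trap for $B$ with respect to $g^{-1}$. For $n\ge n_1$, take $L\in\cS_\infty$ of diameter $\delta_0$ through a point of $V_i\cap g^{-n}V_j''$. Then $L$ meets $g^{n_0}A$ and $g^nL\subset V_j'$. So $g^{n+n_0}A$ meets $V_j'$.

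By Lemma~\ref{lem:growth}(1), the continuum $g^{n+n_0}A$ contains a member of $\cU_{n_0'}$ of diameter $\delta_0$ which meets $V_j'$. This member meets $g^{-n_0'}B$. Hence $N_k=n_1+n_0+n_0'$ works.
\end{proof}

\begin{corollary}\label{cor:full}
For every nontrivial continuum $K$, one has $g^nK\to S$ in the Hausdorff metric as $n\to+\infty$ or as $n\to-\infty$.
\end{corollary}

\begin{proof}
Up to replacing $g$ by $g^{-1}$, the continuum $K$ contains a member of some $\cA_k$. Every nonempty open set $U$ contains a nontrivial $\eps_0$-stable continuum of diameter less than $\delta_0$, and this continuum belongs to some $\cB_{k'}$. So $g^nK$ meets $U$ for all large $n$. Compactness of $S$ concludes the proof.
\end{proof}

\subsection{Periodic specification}

\begin{proposition}\label{prop:spec}
The homeomorphism $g$ has the periodic specification property.
\end{proposition}

\begin{proof}
Some family $\cA_k$ is nonempty by Lemmas~\ref{lem:exist} and~\ref{lem:growth}(2), and it then contains an arc, as in the proof of Corollary~\ref{cor:traps}. So we may fix a rectangle $R$ and an integer $n_0$ satisfying Proposition~\ref{prop:thin}(1) and (2). Given $\eps\in(0,\delta_0)$, we now set
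\[
\delta=\delta(\eps),\qquad m=m(\delta),\qquad k=\max\{m,n_0\},\qquad N=\max\{N_k,k,2m\}.
\]
We prove specification with precision $2\eps$ and gap $2N$.

\emph{Step 1: following one orbit segment.} Let $A\in\cA_k$ be an arc, and let $y\in S$, $b\ge0$ and $n\ge N$. We claim that there is an arc $J\subset g^{n+b}A$ with
\begin{equation}\label{eq:follow}
J\in\cA_k,\qquad g^{j-b}J\subset B(g^jy,2\eps)\quad\text{for }0\le j\le b.
\end{equation}

Let $L$ be an $\eps$-stable continuum of diameter $\delta$ through $y$. It belongs to $\cB_k$, by the symmetric version of Lemma~\ref{lem:growth}(2). Proposition~\ref{prop:intersect} gives a point $w\in g^nA\cap L$. By Lemma~\ref{lem:growth}(1) there is an arc $J\subset g^{n+b}A$ of diameter $\delta$ through $g^bw$, and $J\in\cU_{n+b}$. Lemma~\ref{lem:growth}(2) gives $J\in\cA_k$.

Since $n\ge2m$, Lemma~\ref{lem:kato}(1) gives $\diam g^{-b-m}J<\delta$. Then Lemma~\ref{lem:kato}(2) gives $\diam g^{j-b}J<\eps$ for $0\le j\le b$. The arc $g^{j-b}J$ contains $g^jw$, and $d(g^jw,g^jy)\le\eps$. This proves \eqref{eq:follow}.

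\emph{Step 2: returning across $R$.} Take points $x_i$ and integers $a_i,b_i$ as in Definition~\ref{def:spec}, with gaps at least $2N$. After shifting time we may assume that $a_1=N$. Put $T=a_{s+1}-a_1$, so that $T-b_s\ge N$. Consider the compact set
\[
E=\{x\in R\cap g^{-T}R:\ d(g^jx,g^jx_i)\le2\eps\text{ for }1\le i\le s,\ a_i\le j\le b_i\}.
\]

Let $\alpha$ be a horizontal arc of $R$; it belongs to $\cA_k$. Put $J_0=\alpha$ and $b_0=0$. For $i=1,\dots,s$, apply Step 1 with
\[
A=J_{i-1},\qquad y=g^{a_i}x_i,\qquad b=b_i-a_i,\qquad n=a_i-b_{i-1}.
\]
This gives arcs $J_i\subset g^{b_i-b_{i-1}}J_{i-1}$ in $\cA_k$. All points of the subarc $g^{-b_s}J_s$ of $\alpha$ satisfy the inequalities in the definition of $E$.

The vertical arcs of $R$ belong to $\cB_k$. By Proposition~\ref{prop:intersect}, each of them meets $g^{T-b_s}J_s$. By Lemma~\ref{lem:crossing}, the set $g^{T-b_s}J_s\cap R$ contains a horizontal continuum. Thus $\alpha\cap E$ contains a continuum $\alpha'$ such that $g^T\alpha'$ is horizontal.

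\emph{Step 3: the periodic point.} Let $(u,v)$ be the coordinates of $R$. On $\alpha'$, the function $u\circ g^T$ takes the values $0$ and $1$, so $u\circ g^T-u$ vanishes somewhere. Hence the compact set $\{x\in E:u(g^Tx)=u(x)\}$ meets every horizontal arc. It therefore contains a vertical continuum. On this continuum $v$ takes the values $0$ and $1$, so $v\circ g^T-v$ vanishes at some point $x$. Then $x\in E$ and $g^Tx=x$.
\end{proof}

\section{Pseudo-Anosov periodic orbits}\label{sec:pA}

Let $X\subset S$ be finite. A free homotopy class of loops in $S\setminus X$ is \emph{peripheral} if it has a representative inside an open disk containing at most one point of $X$; this includes the trivial class. We use the Nielsen--Thurston classification in the following form (\cite{Th}; see also \cite{Wu} for nonorientable surfaces).

\begin{theorem}[\textbf{Nielsen--Thurston}]\label{thm:NT}
Let $h$ be a homeomorphism preserving a finite set $X$, with $\chi(S\setminus X)<0$. Then $h$ is pseudo-Anosov relative to $X$ if and only if every $h$-periodic free homotopy class in $S\setminus X$ is peripheral. If it is not, one of the following holds:
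\begin{enumerate}
\item a positive power of $h$ is isotopic to the identity relative to $X$;
\item some nonperipheral simple closed curve $\gamma\subset S\setminus X$ has periodic class, and each iterate of $\gamma$ is isotopic in $S\setminus X$ either to $\gamma$ or to a curve disjoint from $\gamma$.
\end{enumerate}
\end{theorem}

\subsection{Periodic homotopy classes are small}

The next result uses only cw-expansiveness.

\begin{proposition}\label{prop:loops}
For every $\theta\in(0,c/5]$ there is $\zeta>0$ with the following property. If $X$ is a finite $\zeta$-dense $g$-invariant set, then every $g$-periodic free homotopy class in $S\setminus X$ contains a loop of diameter less than $\theta$.
\end{proposition}

\begin{proof}
\emph{Constants.} Let $m=m(\theta)$. Choose $\beta>0$ such that every sequence $(y_j)_{j\in\Z}$ with $d(gy_j,y_{j+1})\le\beta$ for all $j$ satisfies $d(y_j,g^jy_0)\le\theta$ for $|j|\le m$. Choose $\eta>0$ such that $\diam E\le\eta$ implies $\eta+\diam gE\le\beta$.

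If $\zeta$ is small, every finite $\zeta$-dense set $X$ is the vertex set of a topological triangulation of mesh at most $\eta$. Indeed, fix a triangulation of mesh at most $\eta/2$. Move its vertices into $X$ by a homeomorphism $\eta/4$-close to the identity, and insert the remaining points of $X$ by subdivision.

Fix such a triangulation for the invariant set $X$. The surface $S\setminus X$ deformation retracts onto its dual graph. Given a nontrivial class of period $p$, represent its successive iterates by locally injective loops $\gamma_j$, $j\in\Z/p\Z$, in this graph, parametrized by $\R/\Z$.

\emph{Step 1.} We claim that for each $j$ there is a homeomorphism $\phi_j$ of $\R/\Z$ with
\begin{equation}\label{eq:pseudo}
d\bigl(g\gamma_j(t),\gamma_{j+1}(\phi_jt)\bigr)\le\beta\qquad\text{for all }t.
\end{equation}

Let $\pi:Y\to S\setminus X$ be the universal covering. It is tiled by the lifts of the closed triangles with their vertices removed. The dual graph of this tiling is a tree, and each lifted edge of the triangulation separates $Y$ into two sides. Let $G$ be a lift of $g$, and let $\ell:\R\to Y$ be a lift of $\gamma_j$. Then $\ell(t+1)=\tau\ell(t)$ for a deck transformation $\tau$. Since $g\gamma_j$ is homotopic to $\gamma_{j+1}$, the latter has a lift $\ell'$ with $\ell'(t+1)=\tau'\ell'(t)$, where $\tau'=G\tau G^{-1}$. Both $\ell$ and $\ell'$ parametrize lines of the dual tree.

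Let $E_i$, $i\in\Z$, be the successive edges crossed by $\ell$, at times $t_i$. Let $\Delta_i$ be the tile between $E_i$ and $E_{i+1}$, and let $Y_i$ be the open side of $E_i$ containing $\ell((-\infty,t_i))$. There is $n\ge1$ with $t_{i+n}=t_i+1$ and $\tau Y_i=Y_{i+n}$. Moreover,
\[
\overline{Y_i}\subset Y_{i+1},\qquad \bigcup_iY_i=Y,\qquad \bigcap_iY_i=\varnothing.
\]
By compactness, $\ell'([0,1])\subset GY_a\setminus GY_{-a}$ for some $a$. Since $\tau'GY_i=GY_{i+n}$, for each $i$ the point $\ell'(t)$ lies in $GY_i$ for $t$ near $-\infty$ and outside it for $t$ near $+\infty$. So we can define
\[
t_i'=\min\{t:\ell'(t)\notin GY_i\}.
\]
Then $\ell'(t_i')\in GE_i$, $t_i'<t_{i+1}'$ and $t_{i+n}'=t_i'+1$. Let $\phi_j$ be the circle homeomorphism induced by mapping each $[t_i,t_{i+1}]$ affinely onto $[t_i',t_{i+1}']$.

Let $t'\in[t_i',t_{i+1}']$, and let $\Delta$ be a tile containing $\ell'(t')$. Since $\ell'$ is a line of the tree, $\Delta$ either contains one of the points $\ell'(t_i'),\ell'(t_{i+1}')$ or separates them. The connected set $G\Delta_i$ contains both points, so it meets $\Delta$. Hence $\gamma_{j+1}(t')$ is within $\eta$ of the set $g\pi\Delta_i$, which contains $g\gamma_j([t_i,t_{i+1}])$. The choice of $\eta$ gives \eqref{eq:pseudo}.

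\emph{Step 2.} On the union of circles $C=\Z/p\Z\times\R/\Z$, put $\gamma(j,t)=\gamma_j(t)$ and $\phi(j,t)=(j+1,\phi_jt)$. By \eqref{eq:pseudo} and the choice of $\beta$,
\[
d(\gamma\phi^jw,g^j\gamma w)\le\theta\qquad\text{for }w\in C,\ |j|\le m.
\]
Call an arc $I\subset C$ \emph{long} if $\diam\gamma(I)\ge\theta$. By uniform continuity of $\gamma$, there is a bound $M$ on the number of pairwise disjoint long arcs.

Suppose that $I$ is long. Lemma~\ref{lem:kato}(1) gives $|j|\le m$ with $\diam g^j\gamma(I)>c\ge5\theta$. So $\diam\gamma(\phi^jI)>3\theta$, and $\phi^jI$ contains two disjoint long arcs. By induction, for every $s$ the arc $I$ contains $2^s$ disjoint arcs, each of which has a long image under some $\phi^j$ with $|j|\le sm$. As $\phi$ is a homeomorphism, at most $M$ of them share a value of $j$. Therefore $2^s\le(2sm+1)M$ for all $s$, which is absurd. So there is no long arc, and $\gamma_0$ has diameter less than $\theta$.
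\end{proof}

\subsection{Periodic orbits without reducing curves}

\begin{proposition}\label{prop:pA}
For every sufficiently large $n$, the map $g$ is pseudo-Anosov relative to a periodic orbit of least period $n$.
\end{proposition}

\begin{proof}
Fix a periodic orbit $P$, which exists by Proposition~\ref{prop:spec}, and a point $z\notin P$. Given $\theta$, call a set \emph{small} if its diameter is at most $2\theta$. Choose $\theta\in(0,c/5]$ so small that $d(z,P)>4\theta$ and the following holds:
\begin{itemize}
\item[($*$)] every $\theta$-dense set contains four points, no two of which lie in one small set or in the $g$-image of one small set.
\end{itemize}
Take $\zeta\le\theta$ from Proposition~\ref{prop:loops}. By mixing there is a $\zeta/2$-dense orbit segment $y,gy,\dots,g^Ty$. Let $N$ be the specification gap for precision $\zeta/2$, and let $n\ge3(T+N)$.

There is a fixed point $x$ of $g^n$ which follows $y$ during $[0,T]$ and a point of $P$ during $[T+N,n-N]$. Its orbit $X$ is $\zeta$-dense, so $\chi(S\setminus X)<0$ by ($*$). Also $d(g^ix,z)\le\zeta$ for some $0\le i\le T$. If $n/3\le s\le2n/3$, then $i+s\in[T+N,n-N]$, and therefore $d(g^ix,g^{i+s}x)>2\theta$. Every nontrivial subgroup of $\Z/n\Z$ has an element represented in $[n/3,2n/3]$. Thus
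\begin{equation}\label{eq:noblock}
\text{for }j\not\equiv0\pmod n,\text{ the $g^j$-orbit of $g^ix$ is not small.}
\end{equation}
In particular $x$ has least period $n$.

Let $\gamma\subset S\setminus X$ be a simple closed curve with periodic class. By Proposition~\ref{prop:loops}, it is homotopic in $S\setminus X$ to a loop inside an open ball $B$ of radius $\theta$. So it is null-homotopic in the surface $S\setminus(X\setminus B)$, and bounds a disk there \cite[Theorem 1.7]{Ep}. We conclude that
\begin{equation}\label{eq:smalldisk}
\gamma\text{ bounds a closed disk $D\subset S$ such that $D\cap X$ is small.}
\end{equation}
A curve which separates two of the four points given by ($*$) from the other two does not satisfy \eqref{eq:smalldisk}. This excludes case (1) of Theorem~\ref{thm:NT}.

Suppose that $\gamma$ is as in case (2). Let $D_j$ be a disk given by \eqref{eq:smalldisk} for $g^j\gamma$. The disks $gD_j$ and $D_{j+1}$ have the same boundary. By ($*$) they do not cover $S$, so they are equal. Thus, with $Z=D_0\cap X$, all the sets $g^jZ=D_j\cap X$ are small.

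Since $\gamma$ is nonperipheral, $Z$ has at least two points. So $g^jZ$ meets $Z$ for some $j\not\equiv0\pmod n$. An isotopy relative to $X$ carries $D_j$ to a disk $D'$ whose boundary is equal to $\gamma$ or disjoint from it, and $D'\cap X=g^jZ$. The disks $D_0$ and $D'$ meet, and by ($*$) they do not cover $S$. Hence one contains the other, and counting points gives $g^jZ=Z$. Now $g^j$ preserves each of the small sets $g^aZ$, and these sets cover $X$. This contradicts \eqref{eq:noblock}.
\end{proof}

\section{The essential factor on an arbitrary surface}\label{sec:factor}

\subsection{Cell-like maps and finite coverings}

We use three classical facts.
\begin{enumerate}
\item[(F1)] The quotient of a closed surface by an upper semicontinuous decomposition into cellular sets is homeomorphic to that surface \cite{RS}.
\item[(F2)] If $q:S\to S$ is cell-like and $U$ is open, then $q:q^{-1}U\to U$ is a homotopy equivalence \cite{La}. In particular, the preimage of an open disk is an open disk.
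\item[(F3)] A homeomorphism of the plane which preserves a cellular continuum has a fixed point in it \cite{CL,Be}.
\end{enumerate}
Fact (F3) also holds on closed surfaces. To see this, lift to the universal cover. If that cover is the sphere, modify the lift away from the continuum so that it fixes a point there, and remove this point.

\begin{lemma}\label{lem:finite}
Let $H$ be a finite group of homeomorphisms of a compact metric space $\Sigma$. Let $\wh g$ be a homeomorphism normalizing $H$, and let $g$ be the induced map of $\Sigma/H$. Then $\wh g$ is nonwandering and cw-expansive if and only if $g$ is.
\end{lemma}

\begin{proof}
Use an $H$-invariant metric on $\Sigma$ and the quotient metric on $\Sigma/H$. The projection is open, closed, finite-to-one and $1$-Lipschitz. It sends nontrivial continua to nontrivial continua, so cw-expansiveness passes from $g$ to $\wh g$.

Conversely, let $K\subset\Sigma/H$ be a continuum whose iterates all have diameter at most $\theta$. Every nonempty open and closed subset of its preimage maps onto $K$. So the preimage has finitely many components, and each component $\wh K$ maps onto $K$. Each $\wh g^n\wh K$ is connected and is covered by $\#H$ closed balls of radius $\theta$, so its diameter is at most $2\theta\cdot\#H$. If $\wh g$ is cw-expansive and $\theta$ is small, $K$ is therefore a point.

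A factor of a nonwandering map is nonwandering. For the converse, replace $\wh g$ by a power which commutes with $H$. If $x\in\Sigma$ projects to a forward recurrent point, then $hx\in\omega(x)$ for some $h\in H$. Hence $h\,\omega(x)=\omega(hx)\subset\omega(x)$, and $h^jx\in\omega(x)$ for all $j\ge1$. As $h$ has finite order, $x$ is recurrent. Such points $x$ are dense.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $X\subset S$ be finite, with $\chi(S\setminus X)<0$. There is a finite regular covering $b:\wh S\to S$, branched only over $X$ and with local degree at least four over each point of $X$, such that $\wh S$ is orientable of genus at least two and every homeomorphism preserving $X$ lifts to $\wh S$.
\end{lemma}

\begin{proof}
The group $\pi_1(S\setminus X)$ is finitely generated and residually finite, and a loop around a puncture has infinite order. So there is a characteristic subgroup of finite index which consists of orientation-preserving loops and omits the first three powers of each such loop. Take the associated covering and fill in the punctures. Then
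\[
\chi(\wh S)\le(\deg b)\bigl(\chi(S)-\tfrac34\#X\bigr)<0,
\]
because $\#X>\chi(S)$ and $\chi(S)\le2$.
\end{proof}

\subsection{Existence of the factor}

The following is part of \cite[Theorem A]{GT26}.

\begin{theorem}[\textbf{Garc\'ia-Sassi--Tal}]\label{thm:GT}
Let $h$ be a homeomorphism of a closed orientable surface of genus at least two, isotopic to a pseudo-Anosov map. Its maximal dynamically bounded continua are the fibres of a cell-like semiconjugacy onto a topologically mixing cw-expansive homeomorphism.
\end{theorem}

\begin{proposition}\label{prop:existence}
Every PARF homeomorphism $f$ of $S$ has a nonwandering cw-expansive cell-like factor.
\end{proposition}

\begin{proof}
Let $f$ be pseudo-Anosov relative to $X$. Take $b:\wh S\to S$ from Lemma~\ref{lem:cover}, with deck group $H$, and a lift $\wh f$ of $f$. Lifting the isotopy shows that $\wh f$ is isotopic to a pseudo-Anosov map without one-prong singularities. Theorem~\ref{thm:GT} gives a semiconjugacy $\wh q:\wh S\to\Sigma$ onto a map $\wh g$.

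Since $\wh f$ normalizes the finite group $H$, this group preserves dynamical boundedness. So it permutes the fibres of $\wh q$ and acts on $\Sigma$, where it is normalized by $\wh g$. We obtain a semiconjugacy $q:S\to\Sigma/H$ from $f$ onto a map $g$, which is nonwandering and cw-expansive by Lemma~\ref{lem:finite}. The fibres of $q$ are the sets $b(C)$, where $C$ is a fibre of $\wh q$. By (F1), it remains to prove that they are cellular.

Let $H_C$ be the stabilizer of $C$. Take an arbitrarily small open disk neighbourhood $D_0$ of $C$, disjoint from $hD_0$ for all $h\notin H_C$. Take an open disk $D\supset C$ with $hD\subset D_0$ for all $h\in H_C$. Let $\wh D$ be the component of $\bigcap_{h\in H_C}hD$ containing $C$. It is $H_C$-invariant. It is also an open disk, being a component of a finite intersection of simply connected plane domains.

The neighbourhood $b(\wh D)=\wh D/H_C$ of $b(C)$ is a connected noncompact surface, so its fundamental group is free. By transfer, $H_1(\wh D/H_C;\mathbb Q)=0$. Hence $b(\wh D)$ is simply connected, and it is an open disk.
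\end{proof}

\subsection{Necessity of the relative pseudo-Anosov condition}

\begin{proposition}\label{prop:lift}
Let $qf=gq$ with $q$ cell-like. If $g$ is pseudo-Anosov relative to a periodic orbit $X$, then $f$ is pseudo-Anosov relative to a periodic orbit of the same least period.
\end{proposition}

\begin{proof}
Let $n=\#X$. By (F3), $f^n$ has a fixed point in the fibre over a point of $X$. Its orbit $X'$ has exactly one point in each fibre over $X$. Consider the maps
\[
S\setminus X'\ \hookleftarrow\ S\setminus q^{-1}X\ \xrightarrow{\ q\ }\ S\setminus X,
\]
which commute with the dynamics. The second is a homotopy equivalence by (F2). So is the first: if the fibres over $X$ are enclosed in the interiors of disjoint closed disks, both spaces deformation retract onto the complement of these interiors.

An $f$-periodic class in $S\setminus X'$ thus corresponds to a $g$-periodic class in $S\setminus X$. By Theorem~\ref{thm:NT}, the latter is represented in $D\setminus X$, where $D$ is an open disk containing at most one point of $X$. By (F2), the former is represented in $q^{-1}(D\setminus X)$. This set lies in the open disk $q^{-1}D$, which contains at most one point of $X'$. So every $f$-periodic class is peripheral, and Theorem~\ref{thm:NT} applies.
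\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:bounded}
Suppose that $\chi(S)\le0$ and that $g$ is nonwandering and cw-expansive. Then no nontrivial continuum is dynamically bounded for $g$. If moreover $qf=gq$ with $q$ cell-like, the fibres of $q$ are the maximal dynamically bounded continua of $f$.
\end{proposition}

\begin{proof}
The group $\pi_1(S)$ is infinite and residually finite. So $S$ has finite characteristic coverings $\wh S$ of arbitrarily large diameter for the lifted metric. A lift $\wt g$ to the universal cover induces a map $\wh g$ of $\wh S$, which is nonwandering and cw-expansive by Lemma~\ref{lem:finite}. A nontrivial continuum $\wt K$ of the universal cover projects to a nontrivial continuum of $\wh S$. Corollary~\ref{cor:full} for $\wh g$ gives
\[
\sup_{n\in\Z}\diam\wt g^n\wt K\ge\diam\wh S.
\]
This proves the first assertion.

By (F2), $q$ is a homotopy equivalence, so a lift $\wt q$ is a quasi-isometry. Choose lifts with $\wt q\wt f=\wt g\wt q$. The $\wt f$-iterates of a continuum $\wt K$ have bounded diameter if and only if the $\wt g$-iterates of $\wt q\wt K$ do, that is, if and only if $\wt q\wt K$ is a point. So every dynamically bounded continuum lies in a fibre. Conversely, each fibre is cellular, so it lifts to a continuum which $\wt q$ collapses, and it is dynamically bounded.
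\end{proof}

\begin{proposition}\label{prop:unique}
Suppose that $S$ is not the sphere. For $i=1,2$, let $q_if=g_iq_i$, with $q_i$ cell-like and $g_i$ nonwandering and cw-expansive. Then $q_1$ and $q_2$ have the same fibres.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bounded}, we may assume that $S$ is the projective plane. By Proposition~\ref{prop:spec} and (F3), neither $q_1$ nor $q_2$ is constant on the periodic points of $f$. Some pair of periodic points is then separated by both maps. Indeed, take periodic points $x,x'$ with $q_1x\ne q_1x'$. If $q_2x=q_2x'$, take a periodic point $y$ with $q_2y\ne q_2x$; one of the pairs $\{x,y\}$, $\{x',y\}$ works.

Call this pair $X$, and pass to a power of $f$ which fixes it. Since $\chi(S\setminus X)=-1$, Lemma~\ref{lem:cover} gives a covering $b:\wh S\to S$, with deck group $H$, and a lift $\wh f$.

Fix $i$, and let $C$ be a fibre of $q_i$. It contains at most one point of $X$, and it has a decreasing basis of open disk neighbourhoods $D_j$ with $D_j\cap X=C\cap X$. The components of $b^{-1}D_j$ are disks, $H$ permutes them transitively, and each contains exactly one component of $b^{-1}D_{j+1}$. Therefore the components of $b^{-1}C$ are cellular, and $H$ permutes them transitively.

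As $C$ varies, these components form an upper semicontinuous decomposition of $\wh S$, by the monotone--light factorization of $q_ib$. By (F1) they define a cell-like factor $\wh g_i$ of $\wh f$, whose quotient by $H$ is $g_i$. By Lemma~\ref{lem:finite}, $\wh g_i$ is nonwandering and cw-expansive. By Proposition~\ref{prop:bounded}, the components in question are the maximal dynamically bounded continua of $\wh f$. So they do not depend on $i$, and neither do their projections, the fibres of $q_i$.
\end{proof}

\begin{remark}\label{rem:sphere}
Take two hyperbolic matrices in $\mathrm{SL}_2(\Z)$ with different spectral radii. They induce maps $g_1,g_2$ of the sphere $\T^2/\{\pm1\}$ with different entropies, and these maps are nonwandering and cw-expansive by Lemma~\ref{lem:finite}. Blow up the image of the origin to its circle of directions, to get two homeomorphisms of closed disks. Join the disks by an annulus carrying an isotopy between the two boundary maps. The result is a homeomorphism of the sphere. Collapsing the annulus together with either disk shows that it has both $g_1$ and $g_2$ as cell-like factors.
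\end{remark}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Item (1) is Proposition~\ref{prop:mixing} together with Corollary~\ref{cor:full}. Items (2), (3) and (4) are Propositions~\ref{prop:spec}, \ref{prop:pA} and~\ref{prop:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Proposition~\ref{prop:existence} shows that (1) implies (2). Propositions~\ref{prop:pA} and~\ref{prop:lift} show that (2) implies (3), and (3) implies (1) by definition. Specification is Proposition~\ref{prop:spec}. The assertions on the fibres are Propositions~\ref{prop:unique} and~\ref{prop:bounded}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
By specification, an orbit can visit either of two disjoint closed balls, as prescribed, at each multiple of a fixed time. So $h_{\rm top}(g)>0$.

We use Burguet's universality theorem \cite{Bu}, in the form of \cite[Theorem 1.5]{CM}. It states that if a homeomorphism of a compact metric space has specification, even in a nonuniform sense, then every aperiodic ergodic automorphism with entropy smaller than its topological entropy is realized by an invariant probability of full support. Let $\mu$ be such a $g$-invariant measure realizing $T$. It has no atoms, since $T$ is aperiodic.

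By the Oxtoby--Ulam theorem \cite{OU,AP}, an atomless probability of full support on a closed surface is carried to normalized area by some homeomorphism. This homeomorphism is the required conjugacy. For the last assertion, take for $T$ a Bernoulli shift of small positive entropy.
\end{proof}

\end{document}
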